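\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title[On Haagerup's series of graphs]{A short proof of the
Asaeda--Yasuda theorem on Haagerup's series of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asaeda and Yasuda showed that, from the third member on, the squared
norms of the graphs in Haagerup's series generate non-Galois extensions
of $\Q$, so that these graphs are not principal graphs of subfactors.
We give a short proof, by one count of roots modulo a prime.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a short proof of the theorem of Asaeda and Yasuda
\cite{AY} on the following graphs. For $k\geq 0$, let $\Gamma_k$ be the
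tree consisting of a central vertex and three arms, with $3$, $3$ and
$4k+3$ edges. Let $d_k$ be the square of its Perron--Frobenius
eigenvalue. The theorem says that \emph{for every $k\geq 2$ the
extension $\Q(d_k)/\Q$ is not Galois, and hence $\Gamma_k$ is not the
(dual) principal graph of a subfactor.}

Each $\Gamma_k$, paired with a second graph of the same norm, appears in
item (2) of Haagerup's list of possible principal graphs of small index
\cite[\S7]{H}. A subfactor was constructed for $k=0$ by Asaeda and
Haagerup \cite{AH}, and for $k=1$ by Bigelow, Morrison, Peters and
Snyder \cite{BMPS}. The obstruction for larger $k$ comes from a result
of Etingof, Nikshych and Ostrik \cite{ENO}, by which the index of a
finite depth subfactor lies in a cyclotomic field. Asaeda \cite{A} used
it to exclude $2\leq k\leq 13$ by computer, and \cite{AY} then settled
all $k\geq2$. Later Calegari, Morrison and Snyder \cite{CMS} treated
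general graphs with one long arm, and Calegari and Guo \cite{CG} found
all trees with three arms whose squared norm is cyclotomic. These two
papers cover many more graphs. They rely on an analysis of small
cyclotomic integers followed by machine computation, and their theorems
concern abelian rather than Galois extensions.

We keep the plan of \cite{AY}: determine the minimal polynomial, find a
prime modulo which it has a simple root, and show that it does not split
modulo that prime. The polynomials $P_k$ and $Q_k$ below, which arise
from a change of variable in \cite{BB}, are also taken from \cite{AY},
as is the idea of differentiating $Q_k$ to bound multiplicities.

There are two changes. First, \cite{AY} obtains the minimal polynomial
by solving a trigonometric equation in rational angles, with numerical
estimates and a case analysis. We use only the fact that the
coefficients of $P_k$ are odd. Reduction modulo $2$ is a known way to
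restrict the cyclotomic factors of such polynomials; see \cite{BC, BDM}.
Second, \cite{AY} takes a prime dividing $2k+3$, bounds each
multiplicity by four, and then distinguishes five cases according to
$k \bmod 3$ and the factorization of $2k+3$. We take a prime dividing
$2k+1$, and bound all the multiplicities together by a Wronskian, as in
the usual proof of the Mason--Stothers theorem \cite{M, S}. Then $Q_k$
has at least $4k+2$ distinct roots modulo this prime, while the Galois
hypothesis allows at most $4k$. No computer is needed, and no value of
$k$ has to be checked separately.

\section{Tools from algebraic number theory}
We need two standard facts, and include their proofs. The first goes
back to Minkowski.

\begin{proposition}\label{sign}
Suppose that all conjugates of an algebraic number $\xi$ lie on the unit
circle, and that $(\xi-1)/2$ is an algebraic integer. Then $\xi=\pm1$.
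\end{proposition}

\begin{proof}
If $\xi\neq1$, the product of $|\xi'-1|/2$ over the conjugates $\xi'$ of
$\xi$ is a positive integer. Each factor is at most $1$, so each equals
$1$. Thus $|\xi-1|=2$, which forces $\xi=-1$.
\end{proof}

\begin{proposition}\label{split}
Let $f\in\Z[x]$ be the minimal polynomial of an algebraic integer $e$,
and suppose that $\Q(e)/\Q$ is Galois. If the reduction of $f$ modulo a
prime $p$ has a simple root in $\F_p$, then it is a product of linear
factors in $\F_p[x]$.
\end{proposition}

\begin{proof}
By Hensel's lemma $f$ has a root in the $p$-adic field $\Q_p$, so
$\Q(e)$ embeds in $\Q_p$. As $f$ splits over $\Q(e)$, it splits over
$\Q_p$. Its roots are $p$-adic integers because $f$ is monic, so this
factorization can be reduced modulo $p$.
\end{proof}

The next result is used only to pass from number fields to subfactors,
exactly as in \cite{AY}.

\begin{theorem}[{\cite[Theorem 8.51]{ENO}; see also \cite[\S3]{CMS}}]
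\label{eno}
If a finite graph is the principal or dual principal graph of a
subfactor, then the square of its Perron--Frobenius eigenvalue lies in a
cyclotomic field.
\end{theorem}

\section{Minimal polynomials}
Fix $k\geq0$, and put
\[
N=4k+5,\qquad A(q)=q^3-q^2-q-1,\qquad B(q)=q^3+q^2+q-1 .
\]
Define
\[
P_k(q)=1+\sum_{j=0}^{k}q^{4j+1}A(q)
      =1-q-q^2-q^3+q^4-\cdots+q^{4k+4}.
\]
For $0\leq i\leq N-1$, the coefficient of $q^i$ is $1$ if $4\mid i$ and
$-1$ otherwise. Summing the geometric series gives
\begin{equation}\label{Q}
Q_k(q):=(q^4-1)P_k(q)=q^NA(q)+B(q).
\end{equation}
Since $P_k$ is palindromic, there is a monic $p_k\in\Z[x]$ with
\begin{equation}\label{p}
P_k(q)=q^{2k+2}p_k(q+q^{-1}),\qquad p_k(2)=P_k(1)=-(2k+1).
\end{equation}
Let $m_k$ be the minimal polynomial of $e_k:=d_k-2$. The aim of this
section is a new proof of the following result, which is
\cite[Theorem 3.1]{AY} with the variable shifted by $2$.

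\begin{theorem}\label{minpoly}
For every $k\geq0$,
\[
p_k(x)=\begin{cases}
(x+1)\,m_k(x) & \text{if } k\equiv1 \pmod 3,\\
m_k(x) & \text{otherwise.}
\end{cases}
\]
\end{theorem}

We first locate the roots of $p_k$, by an argument that is standard for
star-like trees (compare \cite{MRS}).

\begin{proposition}\label{roots}
The number $e_k$ is a simple root of $p_k$, and all other roots of $p_k$
lie in $[-2,2)$.
\end{proposition}

\begin{proof}
Write $\lambda=t+t^{-1}$, $q=t^2$ and $[j]=t^{1-j}(q^j-1)/(q-1)$. Then
$\lambda[j]-[j-1]=[j+1]$, and the path with $j$ vertices has
characteristic polynomial $[j+1]$. Expanding the characteristic
polynomial $\chi$ of $\Gamma_k$ at the central vertex, we get
\begin{align*}
\chi(\lambda)&=\lambda[4]^2[N-1]-[4]^2[N-2]-2[3][4][N-1]\\
&=[4]\bigl([4][N]-2[3][N-1]\bigr)\\
&=[4]\,\frac{q^N(q^4-2q^3+1)+(q^4-2q+1)}{t^{N+2}(q-1)^2}.
\end{align*}
The numerator is $(q-1)Q_k(q)$. By \eqref{Q} and \eqref{p}, therefore,
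\[
\chi(\lambda)=[4]^2\,t^{1-N}P_k(q)
=(\lambda^3-2\lambda)^2\,p_k(\lambda^2-2).
\]
So every root of $p_k$ has the form $\lambda^2-2$ for an eigenvalue
$\lambda\geq0$ of $\Gamma_k$.

Deleting the central vertex leaves three paths, whose eigenvalues are
less than $2$. By Cauchy's interlacing theorem, $\Gamma_k$ has at most
one eigenvalue in $[2,\infty)$, counted with multiplicity. Since
$p_k(2)<0$, the polynomial $p_k$ has a root greater than $2$. This root
is therefore simple, is the only root outside $[-2,2)$, and comes from
the largest eigenvalue. So it is $e_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minpoly}]
All $N$ coefficients of $P_k$ are odd, so
\begin{equation}\label{mod2}
q^N-1=(q-1)P_k(q)+2S(q)\quad\text{for some } S\in\Z[q].
\end{equation}
Suppose that $a$ is a root of $p_k/m_k$, and write $a=\zeta+\zeta^{-1}$.
Then $P_k(\zeta)=0$. Hence $\zeta$ is an algebraic integer, and
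$\zeta\neq\pm1$ because $P_k(\pm1)$ is odd. By Proposition \ref{roots}
all conjugates of $a$ lie in $[-2,2)$, so all conjugates of $\zeta$ lie
on the unit circle. By \eqref{mod2} we have $(\zeta^N-1)/2=S(\zeta)$,
and Proposition \ref{sign} gives $\zeta^N=\pm1$. Now \eqref{Q} reads
\[
0=Q_k(\zeta)=\begin{cases}
B(\zeta)+A(\zeta)=2(\zeta^3-1) & \text{if } \zeta^N=1,\\
B(\zeta)-A(\zeta)=2\zeta(\zeta+1) & \text{if } \zeta^N=-1.
\end{cases}
\]
The second line is impossible. So $\zeta$ is a primitive cube root of
unity and $\zeta^N=1$. Thus $a=-1$ and $3\mid N$, that is,
$k\equiv1\pmod3$.

Conversely, if $3\mid N$, the first line shows that the primitive cube
roots of unity are roots of $Q_k$, and hence of $P_k$. So $p_k(-1)=0$.
This root is simple. Otherwise $(q^2+q+1)^2$ would divide $P_k$, which
contradicts \eqref{mod2} because $q^N-1$ is square-free modulo $2$ for
odd $N$.
\end{proof}

\section{Reduction modulo a prime and non-cyclotomicity of $d_k$}
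We now prove the main result, \cite[Theorem 4.1]{AY}.

\begin{theorem}\label{main}
Let $k\geq2$. Then $\Q(d_k)/\Q$ is not a Galois extension. Consequently
$d_k$ lies in no cyclotomic field, and neither $\Gamma_k$ nor any other
finite graph of the same norm is the principal or dual principal graph
of a subfactor.
\end{theorem}

We begin by choosing the prime. By \eqref{p} and Theorem \ref{minpoly},
the integer $|m_k(2)|$ is $2k+1$ or $(2k+1)/3$. It exceeds $1$ because
$k\geq2$, and this is the only use of that hypothesis. Fix any prime $p$
dividing $m_k(2)$. Then $p\mid 2k+1$, so $p$ is odd and
\[
N=2(2k+1)+3\equiv3\pmod p .
\]
The multiple roots of $Q_k$ modulo $p$ are controlled by the following
polynomial, which does not depend on $k$:
\begin{align*}
W&:=(3A+qA')B-qAB'\\
&\phantom{:}=3q^6+2q^5+q^4-12q^3+q^2+2q+3\\
&\phantom{:}=(q-1)^2(3q^4+8q^3+14q^2+8q+3).
\end{align*}

\begin{lemma}\label{wronskian}
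If $\beta\in\overline{\F}_p$ is a root of $Q_k$ of multiplicity $\mu$,
then $(q-\beta)^{\mu-1}$ divides $W$ in $\overline{\F}_p[q]$. In
particular, $Q_k$ has at least $4k+2$ distinct roots in
$\overline{\F}_p$.
\end{lemma}

\begin{proof}
Since $N\equiv3$, differentiating \eqref{Q} gives
$qQ_k'\equiv q^N(3A+qA')+qB'$ modulo $p$. Eliminating $q^N$, we obtain
\[
(3A+qA')\,Q_k-qA\,Q_k'\equiv W \pmod p .
\]
Both $Q_k$ and $Q_k'$ are divisible by $(q-\beta)^{\mu-1}$, and hence so
is $W$. The coefficient of $q^2$ shows that $W\not\equiv0$. So the sum
of $\mu-1$ over the distinct roots is at most $6$, while the sum of
$\mu$ is $\deg Q_k=4k+8$.
\end{proof}

\begin{lemma}\label{simple}
The root $x=2$ of $m_k$ modulo $p$ is simple.
\end{lemma}

\begin{proof}
We work modulo $p$. For $x=q+q^{-1}$ we have $q(x-2)=(q-1)^2$. So
\eqref{Q}, \eqref{p} and Lemma \ref{wronskian} give
\[
(x-2)^s\mid p_k\ \Longrightarrow\ (q-1)^{2s+1}\mid Q_k
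\ \Longrightarrow\ (q-1)^{2s}\mid W .
\]
Suppose that $(x-2)^2\mid m_k$. Taking $s=2$, we see that the quartic
factor of $W$ vanishes at $q=1$. Its value there is $36$, so $p=3$. Then
$3\mid 2k+1$, that is, $k\equiv1\pmod 3$, and
$p_k=(x+1)m_k\equiv(x-2)m_k$. We may therefore take $s=3$. This is
absurd, since $W$ has degree $5$ modulo $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Q(d_k)=\Q(e_k)$ is Galois over $\Q$. By Lemma
\ref{simple} and Proposition \ref{split}, $m_k$ splits into linear
factors over $\F_p$. By Theorem \ref{minpoly}, so does $p_k$.

Let $\beta\in\overline{\F}_p$ be a root of $Q_k$; it is nonzero since
$Q_k(0)=-1$. Either $\beta+\beta^{-1}$ is a root of $p_k$, or
$\beta^4=1$ and $\beta+\beta^{-1}\in\{0,\pm2\}$. In both cases
$\beta+\beta^{-1}\in\F_p$. For each $a\in\F_p$ the equation
$\beta+\beta^{-1}=a$ has at most two solutions, and for the two values
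$a=\pm2$ it has only one. The number of distinct roots of $Q_k$ in
$\overline{\F}_p$ is therefore at most
\[
2p-2\leq 2(2k+1)-2=4k .
\]
This contradicts Lemma \ref{wronskian}. Hence $\Q(d_k)/\Q$ is not
Galois.

Every subfield of a cyclotomic field is Galois over $\Q$, so $d_k$ lies
in no cyclotomic field. The assertion on principal graphs now follows
from Theorem \ref{eno}.
\end{proof}

\end{document}
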